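\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage[a4paper, top=2.4cm, bottom=2cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{MT}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{Tree reduction for arbitrary amalgams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Huang's reduction of the $K(\pi,1)$-conjecture to tree diagrams is a special case of a local-to-global theorem for all groups and typed simplicial complexes modeled on a diagram. Suppose the groups indexed by the forests in the diagram have flag coset complexes in which $4$-cycles have centers. Then they embed in their amalgam, the amalgam has the same properties, and its coset complex is contractible as soon as the diagram contains a cycle. Nothing is assumed about the amalgam itself, and the coset complexes of the forests need not be simply connected.
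\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Huang \cite{H} proved that all Artin groups satisfy the $K(\pi,1)$-conjecture provided that two things hold for every tree diagram: the conjecture itself, and the existence of a center for each \emph{special} $4$-cycle of the Artin complex, meaning one whose vertices alternate between two types. The class of diagrams was narrowed further in \cite{HH,SR}, with the help of conditions on $6$-cycles. The conjecture has since been proved by a categorical method \cite{O}.

That method is specific to Artin groups, but the reduction is not. It is extended in \cite[\S10]{H} to other groups and to typed simplicial complexes, under three more hypotheses which Artin groups happen to satisfy.
\begin{enumerate}[(a)]
\item The parabolic subgroups are already known to embed, and the complex is already known to be flag.
\item The whole complex satisfies a condition called C$_4$. In particular, for every $4$-cycle $x_1y_1x_2y_2$, some vertex with the type of $x_2$ is equal or adjacent to each of $x_1,y_1,y_2$.
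\item All links of dimension at least $2$ are simply connected. For groups, each relation involves at most two vertices of the diagram.
\end{enumerate}
Hypotheses (a) and (b) are statements about the very group that one wants to understand. In this article we prove a reduction theorem whose hypotheses concern forests only. Properties (a) and (b) are no longer assumed for the whole diagram, and (c) is not needed for forests.

Let $\Lambda$ be a finite simple graph with vertex set $S$. We identify a subset of $S$ with the subgraph it induces. A \emph{forest} is a subset, possibly empty, that contains no cycle.

\begin{definition}
An \emph{amalgam over $\Lambda$} consists of a group $G_F$ for each forest $F$, with compatible injective homomorphisms $G_{F'}\to G_F$ for $F'\subset F$. We require that $G_F$ is generated by the groups $G_s=G_{\{s\}}$, $s\in F$, when $F\ne\emptyset$, and that $G_sG_t=G_tG_s$ in $G_{\{s,t\}}$ when $s,t$ are not adjacent. For $U\subset S$ we put
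\[
G_U=\varinjlim_{F\subset U}G_F,\qquad G=G_S .
\]
\end{definition}

The \emph{coset complex} $\Delta_U$ has one vertex of \emph{type} $s$ for each left coset of the image of $G_{U\setminus\{s\}}$ in $G_U$. Vertices span a simplex when their cosets have a common element. For an Artin group this is the Artin complex. A \emph{center} of a $4$-cycle is a vertex equal or adjacent to each of its four vertices, so a cycle with a diagonal always has one.

\begin{definition}\label{def:good}
A subset $U\subset S$ is \emph{good} if
\begin{enumerate}
\item $G_V\to G_U$ is injective and $G_V\cap G_{V'}=G_{V\cap V'}$ for all $V,V'\subset U$;
\item $\Delta_U$ is flag;
\item every $4$-cycle in $\Delta_V$ has a center, for every connected $V\subset U$.
\end{enumerate}
\end{definition}

Let $\cD$ be the poset of all cosets $gG_F\subset G$ with $F$ a forest.

\begin{MT}
Suppose that every forest of an amalgam over $\Lambda$ is good. Then:
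\begin{enumerate}
\item $S$ is good. In particular, every $G_U$ embeds in $G$.
\item If $\Lambda$ contains a cycle, then $\Delta_S$ is contractible.
\item $\cD$ is contractible.
\end{enumerate}
In \textup{(2)} and \textup{(3)}, the fixed set of every finite subgroup of $G$ is contractible as well.
\end{MT}

By (3), a $K(G,1)$ is obtained by gluing the spaces $K(G_F,1)$ along the poset of forests. If each $G_F$ is the direct product of the groups of its components, it is enough to check that trees are good. For Artin groups we recover the main theorem of \cite{H}; see Section~\ref{subsec:applications}.

There is also a version without groups. A simplicial complex is \emph{of type $S$} if its vertices have types in $S$ and each maximal simplex has exactly one vertex of each type. The \emph{cotype} of a simplex, or of its link, is the set of types missing from the simplex. The whole complex is the link of cotype $S$.

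\begin{cor}\label{cor:complex}
Let $\Delta$ be a complex of type $S$ whose links of positive dimension are connected, and whose links of cotype $\{s,t\}$ are complete bipartite whenever $s,t$ are not adjacent in $\Lambda$. Suppose that
\begin{enumerate}
\item links whose cotype is a forest are flag;
\item in links whose cotype is a tree, every $4$-cycle has a center;
\item links whose cotype contains a cycle are simply connected.
\end{enumerate}
Then $\Delta$ is flag, and $4$-cycles have centers in all links of connected cotype. If $\Lambda$ contains a cycle, then $\Delta$ is contractible.
\end{cor}

Here is an unconditional example. It lies outside the scope of \cite{H}, since some of its links are tori.

\begin{cor}\label{cor:tori}
Let $n\ge2$ and $k\ge3$. Let $G$ be generated by involutions $r_i,r_i'$, $1\le i\le n$, subject to $(r_ir_i')^2=1$ and
\[
(r_iy)^4=(r_i'y)^4=(r_i\,y\,r_i'\,y)^k=1\qquad\text{for } y\in\{r_j,r_j'\},\ j\ne i.
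\]
Then each subgroup $\langle r_i,y,r_i'\rangle$ has order $8k^2$, the group $G$ is infinite, and $G$ has a cocompact $3$-dimensional classifying space for proper actions.
\end{cor}

For a triangle, the Main Theorem is a case of the Gersten--Stallings theorem \cite{St}. For a cycle of any length, it is essentially Haettel's link condition and its version for simplices of groups \cite{Ha}. Condition (3) of Definition~\ref{def:good} is closely related to Buekenhout's intersection property \cite{Bu}.

The hypothesis on $4$-cycles cannot be dropped. Higman's group
\[
\langle a,b,c\mid aba^{-1}=b^2,\ bcb^{-1}=c^2,\ cac^{-1}=a^2\rangle
\]
is an amalgam over a triangle whose forests satisfy (1) and (2) of Definition~\ref{def:good}, and it is trivial \cite{Hi}. Nor can the cycle be dropped from assertion (2), as the Coxeter complex of type $A_n$ shows.

One point remains open. It suffices to test special $4$-cycles when the tree is a path or satisfies C$_4$ (Lemma~\ref{lem:special}). Thus special cycles are enough whenever $\Lambda$ has no induced $K_{1,3}$. We do not know whether they are enough in general.

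\subsection{Discussion of proofs}
We induct on $|S|$. The main step is to treat a graph $\Lambda$ with a cycle, all of whose proper subsets are good.

\medskip\noindent
\textbf{A lattice from local data}\ \ \
As in \cite[\S7]{H}, we use the simplices whose types are minimal cuts of $\Lambda$. The argument there applies a local-to-global criterion to a flag complex that is given in advance. We have no such complex, since a priori $G$ could be trivial. Instead we build a Garside category by generators and relations, with the groups attached to the cuts as its invertible morphisms. Its groupoid of fractions recovers $G$. This gives a lattice $L$ with a $G$-action and a commuting shift $\varphi$.

\medskip\noindent
\textbf{Projections}\ \ \
Each simplex $\sigma$ of $\Delta_S$ determines a sublattice $L_\sigma$; these correspond to the convex subcomplexes of \cite[\S8]{H}. We send $p\in L$ to the largest element of $L_\sigma$ below it. The key fact is that the projections attached to adjacent simplices commute. Flagness follows at once.

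\medskip\noindent
\textbf{Propagation}\ \ \
Given a $4$-cycle $x_1y_1x_2y_2$, we project alternately to $L_{x_1}$ and $L_{x_2}$. Either the sequence stops, or it eventually enters $L_{y_1}\cap L_{y_2}$. Both outcomes produce a center. This short argument replaces the analysis of disk diagrams in \cite[\S8]{H}.

\subsection{Structure of the article}
Section~\ref{sec:cycles} is about common neighbors in coset complexes, and Section~\ref{sec:cuts} is about cuts in graphs. We construct $L$ in Section~\ref{sec:garside} and study its sublattices in Section~\ref{sec:sub}. Section~\ref{sec:prop} propagates the $4$-cycle condition. Section~\ref{sec:contr} contains the proofs of the results above.

\section{Coset complexes and the 4-cycle condition}\label{sec:cycles}

\subsection{Conventions}
In order to cover Corollary~\ref{cor:complex}, we allow the $G_F$ to be groupoids. They all have the same set of objects, homomorphisms are the identity on objects, and only composable arrows are multiplied. The cosets that make up $\Delta_U$ consist of arrows starting at a base object, and Definition~\ref{def:good} is required for every base object. A reader interested only in groups may take a single object. A coset $gG_V$ always carries its label $V$.

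Call $U$ \emph{flag} if it satisfies (1) and (2) of Definition~\ref{def:good}. In that case the simplices of $\Delta_U$ of cotype $V$ are the cosets of $G_V$, and we use the same letter for a simplex and its coset. The link of such a simplex is a copy of $\Delta_V$. Cosets that meet pairwise have a common element. We write $\sigma\sim\tau$ if two simplices lie in a common simplex, that is, if their cosets meet. For vertices, $\sim$ means equal or adjacent. Subsets of flag sets are flag, and subsets of good sets are good.

\begin{lem}\label{lem:join}
Let $U$ be flag. A link of cotype $V$ in $\Delta_U$ is the join of copies of the complexes $\Delta_{V_i}$, where the $V_i$ are the components of $V$.
\end{lem}

\begin{proof}
Let $V=V'\sqcup V''$ with no edge between the two parts. Reordering generators gives $G_V=G_{V'}G_{V''}$. So every coset of $G_{V'}$ in $G_V$ meets every coset of $G_{V''}$. Hence vertices with types in $V'$ are adjacent to vertices with types in $V''$, and the lemma follows from flagness.
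\end{proof}

\subsection{Common neighbors}
For a set $P$ of vertices, let $Z(P)$ be the full subcomplex on the vertices $z$ with $z\sim p$ for all $p\in P$. An \emph{apex} of a complex is a vertex equal or adjacent to all its vertices. Part (1) of the next lemma plays the role of the reduction lemma in \cite[\S8.3]{H}.

\begin{lem}\label{lem:cone}
Let $U$ be connected and flag, with all proper subsets good. Let $P$ be a nonempty set of vertices of $\Delta_U$.
\begin{enumerate}
\item Every component of $Z(P)$ has an apex.
\item If $U$ is good, then $Z(P)$ has at most one component.
\end{enumerate}
\end{lem}

\begin{proof}
Define the \emph{core} of a simplex as the set of its vertices whose types are adjacent in $\Lambda$ to its cotype. By induction on $|U|$ we prove the lemma together with the following statement.
\begin{itemize}
\item[$(*)$] If $P\cap Z(P)=\emptyset$, then all maximal simplices of a component of $Z(P)$ have the same cotype and the same core.
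\end{itemize}
A vertex in $P\cap Z(P)$ is an apex of $Z(P)$, so assume there is none. Let $z$ be a vertex of $Z(P)$. Then $P\subset\lk(z)$. Let $\Delta_i$ be the join factors of $\lk(z)$, and put $P_i=P\cap\Delta_i$. The link of $z$ in $Z(P)$ is the join of the complexes $Z_i=Z(P_i)$, computed in $\Delta_i$. Moreover, $P_i\cap Z_i=\emptyset$.

All maximal simplices of $Z_i$ have the same cotype and core in $\Delta_i$. This is clear if $P_i$ or $Z_i$ is empty, and otherwise it follows from $(*)$ and (2) for $\Delta_i$. Now take a maximal simplex of $Z(P)$ containing $z$. Its cotype is the union of these cotypes. Its core is the union of these cores, together with $z$ exactly when the type of $z$ is adjacent to that cotype. So both are independent of the simplex through $z$, and $(*)$ follows.

The cotype is nonempty because $P$ lies in the link. As $U$ is connected, the core is nonempty too. Any of its vertices is an apex of the component, which proves (1).

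Suppose $U$ is good. For vertices $x,x'$, any two vertices of $Z(\{x,x'\})$ are equal, adjacent, or joined through a center. So $Z(\{x,x'\})$ is empty or has an apex. If $x,x'\in Z(P)$, then $P\subset Z(\{x,x'\})$, so this apex lies in $Z(P)$ and joins $x$ to $x'$.
\end{proof}

\begin{lem}\label{lem:sep}
Let $U$ be good, and let $P,Q$ be sets of vertices of $\Delta_U$ with $Q\subset Z(P)$. Then $Z(P\cup Q)$ contains a simplex $\gamma$, possibly empty, such that every path in $U$ from a type of $P$ to a type of $Q$ meets a type of $\gamma$.
\end{lem}

\begin{proof}
Take $\gamma$ maximal in $Z(P\cup Q)$. A path avoiding its types gives a join factor of $\lk(\gamma)$ that meets $P$ and $Q$ in nonempty sets $P'$ and $Q'$. In this factor $Z(P')$ contains $Q'$, and it has an apex by Lemma~\ref{lem:cone}. By Lemma~\ref{lem:join} the apex lies in $Z(P\cup Q)$. This contradicts maximality.
\end{proof}

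\subsection{Special cycles}

\begin{lem}\label{lem:special}
Let $U$ be flag, and suppose that special $4$-cycles in $\Delta_V$ have centers for all connected $V\subset U$. Suppose that each such $V$ is a path or has a coset complex satisfying \textup{C}$_4$. Then $U$ is good.
\end{lem}

\begin{proof}
By induction we may assume that $U$ is connected and its proper subsets are good. Let $x_1y_1x_2y_2$ be a $4$-cycle without a diagonal. We claim that, after possibly exchanging $x_1$ and $x_2$, there is a vertex $x_1'\in Z(\{y_1,y_2\})$ with the type of $x_2$ and with $x_1'\sim x_1$.

Under C$_4$ this is immediate. If $U$ is a path, Lemma~\ref{lem:join} shows that the types of $x_1,x_2$ both lie on the same side of the types of $y_1,y_2$. Let $x_1$ be the one whose type is closer to them. Then any $x_1'\sim x_1$ with the type of $x_2$ will do.

If $x_1'y_1x_2y_2$ has a center $z$, then $x_1,x_1',z,x_2$ lie in one component of $Z(\{y_1,y_2\})$. Its apex is a center of the original cycle. This settles the cycles in which $y_1,y_2$ have the same type, since the new cycle is then special. In general the new cycle has two opposite vertices of the same type, so that case applies to it.
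\end{proof}

\section{Minimal cuts in graphs}\label{sec:cuts}

From here to the end of Section~\ref{subsec:contr}, we assume that \emph{$\Lambda$ contains a cycle and every proper subset of $S$ is good}.

Fix an edge $ab$ that lies on a cycle. Let $\tL\to\Lambda$ be the covering with vertex set $S\times\mathbb Z$, edges $(b,n)(a,n+1)$, and edges $(s,n)(t,n)$ for all other edges $st$. Let $\varphi(s,n)=(s,n+1)$. The set $S\times\{n\}$ is \emph{level} $n$. A \emph{line} is a bi-infinite path obtained by joining, for all $n$, a path from $(a,n)$ to $(b,n)$ within level $n$.

A \emph{cut} is a subset $T$ of one level which is minimal with the property of meeting every line. We write $\bar T$ for its image in $S$. Any set that meets every line contains a cut, since otherwise we could avoid it level by level. The facts below are variants of those in \cite[\S4]{H}.

Let $T^-$ and $T^+$ be the components of $\tL\setminus T$ in which lines begin and end. They are distinct. If $T$ has level $n$, then $T^-$ lies in levels $\le n$ and $T^+$ in levels $\ge n$. By minimality, each vertex of $T$ has a neighbor in $T^-$ and a neighbor in $T^+$. We write $T\le T'$ if the following equivalent conditions hold:
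\[
T'\cap T^-=\emptyset,\qquad T^-\subset T'^-,\qquad T\cap T'^+=\emptyset,\qquad T'^+\subset T^+ .
\]
Indeed, the first two are equivalent because $T^-$ is connected, and so are the last two. The second gives $T\subset T'^-\cup T'$, hence the third. Likewise the fourth gives the first.

This is a partial order. A cut is smaller than every cut of higher level, and $A_n=\{(a,n)\}$ is the least cut of level $n$. As each level has finitely many cuts, we may fix a strictly increasing function $r$ from cuts to $\mathbb Z$. A pair $(T,T')$ is a \emph{step} if $T\le T'\le\varphi T$. For a step, let $\Omega(T,T')$ be the image of $T^+\cap T'^-$ in $\Lambda$.

\begin{lem}\label{lem:region}
Let $(T,T')$ be a step.
\begin{enumerate}
\item $\Omega(T,T')$ is a union of components of $\Lambda\setminus(\bar T\cup\bar T')$.
\item $\Omega(T,T')$ is disjoint from $\Omega(T',\varphi T)$.
\item If $T\le T''\le T'$, then $\bar T''\subset\bar T\cup\bar T'\cup\Omega(T,T')$.
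\end{enumerate}
\end{lem}

\begin{proof}
Each translate of $T$ or $T'$ is $\le T$ or $\ge T'$, so it misses $T^+\cap T'^-$. The neighbors of this set lie in the set itself or in $T\cup T'$. This gives (1). Each translate of $T'^+\cap\varphi T^-$ lies in $T'^+$ or in $T^-$, which gives (2). A vertex of $T''$ has neighbors in $T^+$ and in $T'^-$, which gives (3).
\end{proof}

\begin{lem}\label{lem:cuts}
Two cuts $T,T'$ have a common lower bound contained in $T\cup T'$. For each forest $F$ there is a cut $T$ with $\bar T\cap F=\emptyset$.
\end{lem}

\begin{proof}
The vertex of a line just before it first enters $T^+\cup T'^+$ lies in $(T\cup T')\setminus(T^+\cup T'^+)$. So this set contains a cut, which is $\le T$ and $\le T'$. If $(S\setminus F)\times\{0\}$ contained no cut, then $F$ would contain a path from $a$ to $b$ avoiding the edge $ab$, and hence a cycle.
\end{proof}

\section{The Garside category}\label{sec:garside}

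For cuts $T,T',\dots$ we write $G^T=G_{S\setminus\bar T}$, $G^{TT'}=G_{S\setminus(\bar T\cup\bar T')}$, and so on. These belong to good subsets.

\subsection{Local lattices}
Let $I_T$ be the set of pairs $(T',gG^{TT'})$, where $(T,T')$ is a step and $g\in G^T$. The second entry is a simplex of $\Delta_{S\setminus\bar T}$ with set of types $\bar T'\setminus\bar T$. We declare $(T_1,\sigma_1)\le(T_2,\sigma_2)$ if $T_1\le T_2$ and $\sigma_1\sim\sigma_2$.

This is a partial order. To check transitivity, let $(T_1,\sigma_1)\le(T_2,\sigma_2)\le(T_3,\sigma_3)$. The vertices of $\sigma_1$ outside $\sigma_2$ have types in $\Omega(T,T_2)$, and those of $\sigma_3$ have types in $\Omega(T_2,\varphi T)$. So $\sigma_1\sim\sigma_3$ by Lemmas~\ref{lem:region} and~\ref{lem:join}. The least and greatest elements of $I_T$ lie over $T$ and $\varphi T$.

For a simplex $\xi$ of $\Delta_{S\setminus\bar T}$, possibly empty, put $I_T(\xi)=\{(T',\sigma)\in I_T:\sigma\sim\xi\}$. The next lemma combines several statements of \cite[\S7.3 and \S8.2]{H}, without using C$_4$.

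\begin{lem}\label{lem:interp}
Let $\xi\sim\eta$. Let $\mathcal P\subset I_T(\xi)$ and $\mathcal Q\subset I_T(\eta)$ be nonempty, with $p\le q$ for all $p\in\mathcal P$, $q\in\mathcal Q$. Then some $\theta\in I_T(\xi)\cap I_T(\eta)$ satisfies $p\le\theta\le q$ for all such $p,q$.

Consequently $I_T$ is a lattice, and each $I_T(\xi)$ is a sublattice.
\end{lem}

\begin{proof}
Let $P$ consist of the vertices of $\eta$ and of the members of $\mathcal P$. Let $Q$ consist of the vertices of $\xi$ and of the members of $\mathcal Q$. Then $Q\subset Z(P)$. Let $\gamma$ be given by Lemma~\ref{lem:sep}.

Write $T_p$ for the cut of $p$. Put $W^-=\bigcup_{p\in\mathcal P}T_p^-$ and $W^+=\bigcup_{q\in\mathcal Q}T_q^+$. These sets are disjoint, with no edge between them. So every line has a subpath outside $W^-\cup W^+$ that runs from some $T_p$ to some $T_q$. The image of this subpath in $\Lambda$ meets $\bar T$ or a type of $\gamma$.

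Hence there is a cut $T'$, disjoint from $W^-\cup W^+$, such that $\bar T'\setminus\bar T$ consists of types of $\gamma$. It satisfies $T_p\le T'\le T_q$ for all $p,q$. Let $\theta$ be $T'$ together with the corresponding face of $\gamma$.

Applying this with $\xi,\eta$ empty shows that a minimal upper bound of two elements is their join, and dually for meets. Applying it with $\mathcal P=\{p,p'\}$, $\mathcal Q=\{p\vee p'\}$ and $\eta$ empty shows that $I_T(\xi)$ is closed under joins. Meets are handled dually.
\end{proof}

\subsection{Simple arrows}
We use the method of Garside germs \cite{Ga,DDGKM}, and include the proofs. In the groupoid case, an object below is a cut together with an object of the groupoids. We suppress the latter.

For a step $(T,T')$, a \emph{simple arrow} $T\to T'$ is a symbol $[g,h]$ with $g\in G^T$ and $h\in G^{T'}$, subject to $[gk,h]=[g,kh]$ for $k\in G^{TT'}$. For $T\le T'\le T''\le\varphi T$ we define a partial product of simple arrows $T\to T'\to T''$ by
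\[
[g,h]\,[h^{-1},h']=[g,h'].
\]
It is defined when the factors have representatives of this form. Two choices of such representatives differ by an element of $G^{TT'}\cap G^{T'T''}=G^{TT'T''}$, so the product does not depend on the choice.

The arrows $T\to T$ are called \emph{units}. They form a copy of $G^T$, and products with them are always defined. To a simple arrow $\alpha=[g,h]\colon T\to T'$ we attach $\bar\alpha=(T',gG^{TT'})\in I_T$. This identifies $I_T$ with the simple arrows leaving $T$, modulo units on the right.

\begin{lem}\label{lem:germ}
Let $\alpha,\beta,\gamma$ denote simple arrows.
\begin{enumerate}
\item If $\alpha,\gamma$ have the same source, the equation $\gamma=\alpha\beta$ has a solution $\beta$ if and only if $\bar\alpha\le\bar\gamma$. The solution is unique.
\item If one of $(\alpha\beta)\gamma$ and $\alpha(\beta\gamma)$ is defined, then so is the other, and they are equal.
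\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\alpha\colon T\to T'$ and $\gamma\colon T\to T''$. Both conditions say that $T'\le T''$ and that $\alpha=[g,h]$, $\gamma=[g,h']$ for a common $g$. Every solution has the form $[h^{-1},h']$ for such a choice. The element $g$ is unique up to $G^{TT'}\cap G^{TT''}=G^{TT'T''}$, and changing it does not change $[h^{-1},h']$.

(2) Suppose $(\alpha\beta)\gamma$ is defined. The images of $\alpha$, $\alpha\beta$ and $(\alpha\beta)\gamma$ form a chain in $I_T$. By flagness their cosets have a common element $g$. So these arrows are $[g,h_1]$, $[g,h_2]$ and $[g,h_3]$. By (1), $\beta=[h_1^{-1},h_2]$ and $\gamma=[h_2^{-1},h_3]$. Hence $\alpha(\beta\gamma)=[g,h_3]$.

The converse follows by symmetry. Exchanging $a$ and $b$ reverses the order on cuts, and $[g,h]\mapsto[h^{-1},g^{-1}]$ reverses products.
\end{proof}

Thus two simple arrows with the same source have a least common multiple among simple arrows, unique up to a unit. Put $\epsilon_{TT'}=[1,1]$ and $\delta=\epsilon_{T,\varphi T}$. Each simple arrow $\alpha$ has a complement $\alpha^*$ with $\alpha\alpha^*=\delta$. By Lemma~\ref{lem:germ}, $\alpha\beta$ is defined exactly when $\beta$ divides $\alpha^*$.

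Let $\cC$ be the category whose morphisms are nonempty composable words in simple arrows, modulo merging two consecutive letters whose product is defined. A morphism $T\to T'$ has \emph{length} $r(T')-r(T)$. The morphisms of length zero form the groupoids $G^T$.

\begin{lem}\label{lem:garside}
Let $\alpha,\beta$ be simple arrows with least common multiple $\alpha\alpha'=\beta\beta'$. If $\alpha x=\beta y$ in $\cC$, then $x=\alpha'z$ and $y=\beta'z$ for some $z\in\cC$.
\end{lem}

\begin{proof}
Write $(\alpha,x)\approx(\beta,y)$ for the conclusion. We induct on the length of $\alpha x$. The statement is clear if $\alpha$ or $\beta$ is a unit, so assume that neither is.

To a word of positive length attach a pair. Its first entry is the product of the letters up to and including the first non-unit, and its second entry is the morphism given by the remaining letters. A merge either leaves the pair unchanged or turns $(\alpha,\gamma y)$ into $(\alpha\gamma,y)$. These two pairs are related by $\approx$. So it suffices to prove transitivity.

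Let $(\alpha,x)\approx(\beta,y)\approx(\gamma,w)$, with $\beta$ not a unit. Then
\[
x=\alpha_1z_1,\qquad y=\beta_1z_1=\beta_2z_2,\qquad w=\gamma_2z_2,
\]
where $\alpha\alpha_1=\beta\beta_1$ and $\beta\beta_2=\gamma\gamma_2$ are simple. Let $\mu=\beta_1\eta_1=\beta_2\eta_2$ be a least common multiple of $\beta_1,\beta_2$. By induction, applied to $y$, we have $z_1=\eta_1z$ and $z_2=\eta_2z$ for some $z$.

Since $\beta_1$ and $\beta_2$ divide $\beta^*$, so does $\mu$. Hence $\beta\mu$ is a simple arrow, and it equals both $\alpha(\alpha_1\eta_1)$ and $\gamma(\gamma_2\eta_2)$. So $\beta\mu=\nu\zeta$, where $\nu=\alpha\alpha''=\gamma\gamma''$ is a least common multiple of $\alpha,\gamma$. By Lemma~\ref{lem:germ}, $\alpha_1\eta_1=\alpha''\zeta$ and $\gamma_2\eta_2=\gamma''\zeta$. Thus $x=\alpha''\zeta z$ and $w=\gamma''\zeta z$, as required.
\end{proof}

We draw several consequences. Taking $\alpha=\beta$ shows that $\cC$ is left cancellative. Taking $y=1$ forces $\beta'$ to be a unit, so divisibility between simple arrows is the same in $\cC$ as in Lemma~\ref{lem:germ}. Taking $x=y=1$ shows that distinct simple arrows stay distinct in $\cC$. By induction on the number of letters, every left divisor in $\cC$ of a simple arrow is simple.

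The shift $\varphi$ induces an automorphism of $\cC$, and $x\delta=\delta\varphi(x)$ for all $x$. Indeed, this holds for units, and
\[
\epsilon_{TT'}\,\delta=\epsilon_{TT'}\,\epsilon_{T',\varphi T}\,\epsilon_{\varphi T,\varphi T'}=\delta\,\varphi(\epsilon_{TT'}).
\]
It follows that a word with $n$ letters divides $\delta^n$. It also follows that $\cC$ is right cancellative: $x\alpha=y\alpha$ gives $x\delta=y\delta$, hence $\varphi(x)=\varphi(y)$. By Ore's theorem, $\cC$ embeds in its groupoid of fractions $\mathcal H$, in which every morphism has the form $xy^{-1}$ with $x,y\in\cC$.

\begin{lem}\label{lem:pi1}
The functor $[g,h]\mapsto gh$ gives a bijection $\mathcal H(T,T')\to G$ for all cuts $T,T'$.
\end{lem}

\begin{proof}
For $T$ of level $n$, put $\theta_T=\delta^n\epsilon_{A_nT}\in\mathcal H(A_0,T)$. For each step we have $\theta_T\epsilon_{TT'}=\theta_{T'}$. This is immediate if $T'$ has level $n$, and otherwise one factors $\epsilon_{TT'}$ through $A_{n+1}$.

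So the homomorphisms $\iota_T(g)=\theta_Tg\theta_T^{-1}$ from $G^T$ to $\mathcal H(A_0,A_0)$ have images that generate. Moreover, $\iota_T=\iota_{T'}$ on $G^{TT'}$ for each step. In particular $\iota_{\varphi T}=\iota_T$.

For a forest $F$, choose $T$ with $\bar T\cap F=\emptyset$, and restrict $\iota_T$ to $G_F$. The result does not depend on $T$: move two choices to level $0$ and compare each with the lower bound from Lemma~\ref{lem:cuts}. These restrictions define $\iota\colon G\to\mathcal H(A_0,A_0)$. It agrees with $\iota_T$ on $G^T$, so it is onto. Its composite with the given functor is the identity of $G$. This proves the lemma for $T=T'=A_0$, and multiplying by $\theta_T^{-1}$ and $\theta_{T'}$ gives the general case.
\end{proof}

\subsection{The lattice}
By Lemma~\ref{lem:pi1}, each $G^T$ embeds in $G$. Let $L$ be the set of pairs $p=(T,gG^T)$ with $g\in G$. We write $T_p=T$, $r(p)=r(T)$ and $\varphi p=(\varphi T,gG^T)$, and also use $p$ for the coset. Declare
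\[
(T,gG^T)\le(T',g'G^{T'})\quad\text{if } g^{-1}g' \text{ is the image of a morphism } T\to T' \text{ of }\cC .
\]

\begin{thm}\label{thm:lattice}
This relation makes $L$ a lattice, on which $G$ and $\varphi$ act by commuting automorphisms and $r$ is strictly increasing. Moreover:
\begin{enumerate}
\item For all $p,q$ we have $q\le\varphi^np$ for large $n$.
\item For $p=(T,gG^T)$, the map $(T',hG^{TT'})\mapsto(T',ghG^{T'})$ is an isomorphism $I_T\to[p,\varphi p]$.
\item If $p<q$, there is a chain $p=p_0<\dots<p_k=q$ with $p_{i+1}\le\varphi p_i$. In particular, $q\wedge\varphi p>p$ and $p\vee\varphi^{-1}q<q$.
\end{enumerate}
\end{thm}

\begin{proof}
Apart from the existence of joins and meets, these statements restate the properties of $\cC$ found above. By (1), any two elements $p,q$ satisfy $o\le p,q\le c$ for some $o,c$. We show that $p\vee q$ exists by induction on $r(c)-r(o)$.

We may assume $p,q>o$. Choose $p_1,q_1\in[o,\varphi o]$ with $o<p_1\le p$ and $o<q_1\le q$. By Lemma~\ref{lem:garside}, their join $o'$ in this interval is their join in $L$. By induction the joins $p\vee o'$ and $q\vee o'$ exist, and then so does the join of these two. It is $p\vee q$.

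The common lower bounds of $p,q$ are closed under joins, and $r$ is bounded above on them. So there is a greatest one.
\end{proof}

\section{Sublattices and the flag condition}\label{sec:sub}

For a proper subset $U\subset S$ and a coset $\sigma$ of the image of $G_U$ in $G$, let $L_\sigma$ be the set of elements of $L$ whose cosets meet $\sigma$. It is nonempty and $\varphi$-invariant.

\begin{prop}\label{prop:sub}
The map $G_U\to G$ is injective, and $L_\sigma$ is a sublattice of $L$. For $p\in L_\sigma$ with cut $T$, the set $\xi=\sigma\cap p$ is a single coset of $G_{U\setminus\bar T}$. Under Theorem~\ref{thm:lattice}\textup{(2)}, the set $L_\sigma\cap[p,\varphi p]$ corresponds to $I_T(\xi)$.
\end{prop}

\begin{proof}
We may assume that $\sigma$ is the image of $G_U$. Consider the amalgam $G'_F=G_{F\cap U}$ over $\Lambda$. It has $G'_V=G_{V\cap U}$, and $\Delta'_V$ is the join of $\Delta_{V\cap U}$ with a simplex on $V\setminus U$. So its proper subsets are good, and Theorem~\ref{thm:lattice} gives a lattice $L'$.

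The natural map $f\colon L'\to L$ has image $L_\sigma$, preserves $r$, and commutes with $\varphi$. Since $S\setminus\bar T$ is flag, $f$ maps each interval $[p,\varphi p]$ isomorphically onto a set of the form $I_T(\xi)$. So $f$ preserves the order. By Lemma~\ref{lem:interp}, it preserves meets and joins within these intervals.

We show that $f(p\wedge q)=f(p)\wedge f(q)$ whenever $p,q\le c$, by induction on $r(c)-r(p\wedge q)$. We may assume $p,q<c$. Put
\[
c_1=p\vee\varphi^{-1}c,\qquad c_2=q\vee\varphi^{-1}c,\qquad c'=c_1\wedge c_2 .
\]
Then $c_1,c_2<c$ and $f(c')=f(c_1)\wedge f(c_2)$. By induction, $f$ preserves the meets $p\wedge c'$ and $q\wedge c'$, and the meet of these two, which is $p\wedge q$. Therefore
\[
f(p\wedge q)=f(p)\wedge f(q)\wedge f(c')=f(p)\wedge f(q).
\]
Dually, $f$ preserves joins. If $f(p)=f(q)$, then $r(p\wedge q)=r(p)=r(q)$, so $p=q$. Thus $f$ is an embedding of lattices.

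If $g\in G_U$ maps into $G^T$, injectivity of $f$ gives $g\in G_{U\setminus\bar T}$. This group embeds in $G^T$, and $G^T$ embeds in $G$. So $G_U$ embeds in $G$, and $G_U\cap G^T=G_{U\setminus\bar T}$. The remaining assertions follow.
\end{proof}

We will use the following observation several times.
\begin{equation}\label{eq:chain}
\parbox{0.85\textwidth}{If $p\le q$ lie in a $\varphi$-invariant sublattice, then the elements $p_i=q\wedge\varphi^ip$ lie in it, go from $p$ to $q$, and satisfy $p_i\le p_{i+1}\le\varphi p_i$.}
\end{equation}

\begin{lem}\label{lem:int}
Let $\sigma=gG_U$ and $\tau=gG_V$, with $U,V$ proper, and let $\rho=gG_{U\cap V}$. Then $L_\sigma\cap L_\tau=L_\rho$ and $\sigma\cap\tau=\rho$.
\end{lem}

\begin{proof}
Let $p\in L_\rho$. The cosets $\sigma\cap p$ and $\tau\cap p$ both contain $\rho\cap p$. As $S\setminus\bar T_p$ is flag, their intersection is exactly $\rho\cap p$.

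If $q\in[p,\varphi p]$ lies in $L_\sigma\cap L_\tau$, then $q\cap p$ meets both of these cosets by Proposition~\ref{prop:sub}. By flagness it meets their intersection, so $q\in L_\rho$. Every element of $L_\sigma\cap L_\tau$ lies above some element of $L_\rho$. So \eqref{eq:chain} gives $L_\sigma\cap L_\tau=L_\rho$.

Finally, let $g'\in\sigma\cap\tau$. Then $p=(T,g'G^T)$ lies in $L_\rho$, and hence $g'\in\sigma\cap\tau\cap p\subset\rho$.
\end{proof}

For $p\in L$, let $\pi_\sigma(p)$ be the greatest element of $L_\sigma$ that is $\le p$. It exists because $L_\sigma$ is $\varphi$-invariant and closed under joins.

\begin{lem}\label{lem:orth}
If $\sigma$ meets $\tau$, then $\pi_\tau(L_\sigma)\subset L_\sigma$. Consequently $\pi_\sigma\pi_\tau=\pi_\tau\pi_\sigma=\pi_{\sigma\cap\tau}$.
\end{lem}

\begin{proof}
Let $p\in L_\sigma$, and put $q=\pi_\tau(p)$ and $o=\pi_{\sigma\cap\tau}(p)$. Then $o\le q\le p$. Suppose $o<q$. Then
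\[
o<q\wedge\varphi o\le p\wedge\varphi o\le\varphi o,
\]
where $q\wedge\varphi o\in L_\tau$ and $p\wedge\varphi o\in L_\sigma$. The cosets $\sigma\cap o$ and $\tau\cap o$ meet. So Lemma~\ref{lem:interp} gives an element of $L_\sigma\cap L_\tau$ between $q\wedge\varphi o$ and $p\wedge\varphi o$. It is $>o$ and $\le p$, contrary to the choice of $o$. Hence $q=o\in L_\sigma$.

For any $p\in L$, the element $\pi_\tau\pi_\sigma(p)$ therefore lies in $L_{\sigma\cap\tau}$. It is $\le p$ and $\ge\pi_{\sigma\cap\tau}(p)$, so it equals $\pi_{\sigma\cap\tau}(p)$.
\end{proof}

\begin{prop}\label{prop:flag}
The set $S$ is flag.
\end{prop}

\begin{proof}
Condition (1) of Definition~\ref{def:good} follows from Proposition~\ref{prop:sub} and Lemma~\ref{lem:int}. Let $x_1,\dots,x_k$ be pairwise adjacent vertices of $\Delta_S$. Applying $\pi_{x_1},\dots,\pi_{x_k}$ in turn to any element of $L$ gives some $p\in\bigcap_iL_{x_i}$, by Lemma~\ref{lem:orth}. By Lemma~\ref{lem:int}, $p\in L_{x_i\cap x_j}$ for all $i,j$. So the cosets $x_i\cap p$ meet pairwise. As $S\setminus\bar T_p$ is flag, they have a common element.
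\end{proof}

From now on we view each $p\in L$ as a nonempty simplex of $\Delta_S$, with set of types $\bar T_p$. Then $p\in L_\sigma$ means $p\sim\sigma$, and $p\le q\le\varphi p$ implies $p\sim q$.

\section{Propagation of the 4-cycle condition}\label{sec:prop}

\begin{lem}\label{lem:absorb}
Let $y$ be a vertex of type $t$, and let $p\le q$ lie in $L_y$. Suppose some lift $\tilde t$ of $t$ to $\tL$ lies in $T_p^+\setminus T_q^+$. Then $q\vee u\in L_y$ for every $u\le\varphi p$.
\end{lem}

\begin{proof}
By \eqref{eq:chain} there are $p',q'\in L_y$ with $p\le p'\le q'\le q$ and $q'\le\varphi p'$, such that $\tilde t\in T_{p'}^+\setminus T_{q'}^+$. Put $w=q'\vee u$. Then $q'\le w\le\varphi p'$. It suffices to show $w\sim y$, since $q\vee u=q\vee w$.

Let $\Omega=\Omega(T_{q'},\varphi T_{p'})$. For $n\le0$, the vertex $\varphi^n\tilde t$ is not in $T_{q'}^+$. For $n\ge1$, it lies in $\varphi T_{p'}^+$, and so not in $\varphi T_{p'}^-$. Hence $t\notin\Omega$.

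Let $\sigma$ be the simplex spanned by $p'$ and $q'$. Then $y\sim\sigma$ and $w\sim\sigma$. By Lemma~\ref{lem:region}, $\Omega$ is a union of components of the cotype of $\sigma$, and it contains the types of all vertices of $w$ outside $\sigma$. So $w\sim y$ by Lemma~\ref{lem:join}.
\end{proof}

\begin{prop}\label{prop:good}
The set $S$ is good.
\end{prop}

\begin{proof}
It remains to find a center for a $4$-cycle $x_1y_1x_2y_2$ in $\Delta_S$, when $\Lambda$ is connected. We first claim that $L_{x_1}\cap L_{x_2}$ or $L_{y_1}\cap L_{y_2}$ is nonempty.

Suppose $L_{x_1}\cap L_{x_2}=\emptyset$, and read the index of $x_i$ modulo $2$. Choose $k_0\in L_{x_0}\cap L_{y_2}$, and put
\[
k_{i+1}=\pi_{x_{i+1}}(k_i),\qquad h_i=\pi_{y_1}(k_i).
\]
By Lemma~\ref{lem:orth},
\[
k_i\in L_{x_i}\cap L_{y_2},\qquad h_i\in L_{x_i}\cap L_{y_1},\qquad h_{i+1}=\pi_{x_{i+1}}(h_i).
\]
By our assumption the $h_i$ decrease strictly, so the levels of their cuts tend to $-\infty$.

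Choose a lift $\tilde t$ of the type of $y_1$ outside $T_{h_0}^+$. Since $\tL$ is connected, $\tilde t\in T_{h_i}^+$ for large $i$. So $\tilde t\in T_{h_{i+1}}^+\setminus T_{h_i}^+$ for some $i$. Put
\[
u=k_{i+1}\wedge\varphi h_{i+1}\in L_{x_{i+1}} .
\]
By Lemma~\ref{lem:absorb}, $h_i\vee u\in L_{y_1}$. As $h_i\vee u\le k_i$, we get $u\le\pi_{y_1}(k_i)=h_i$. Hence $u\le\pi_{x_{i+1}}(h_i)=h_{i+1}$. Since $h_{i+1}\le k_{i+1}$, Theorem~\ref{thm:lattice}(3) forces $k_{i+1}=h_{i+1}$. This element lies in $L_{y_1}\cap L_{y_2}$, and the claim follows.

By symmetry we may assume that $M=L_{y_1}\cap L_{y_2}$ is nonempty. By Lemma~\ref{lem:orth}, $M$ meets both $L_{x_1}$ and $L_{x_2}$. The elements of $M$ are nonempty simplices of $Z(\{y_1,y_2\})$, and by \eqref{eq:chain} they all lie in one component. So $x_1$ and $x_2$ lie in that component. It has an apex by Lemma~\ref{lem:cone}(1), and this apex is a center.
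\end{proof}

\section{Contractibility of coset complexes}\label{sec:contr}

We use two results of Quillen \cite[Prop.~1.6 and Cor.~1.8]{Q}.
\begin{enumerate}[(Q1)]
\item A map of posets $f\colon P\to Q$ is a homotopy equivalence if $f^{-1}(Q_{\le q})$ is contractible for each $q$.
\item Two posets $P,Q$ are homotopy equivalent if there is a downward closed subset of $P\times Q$ whose fibers over $P$ and over $Q$ are all contractible.
\end{enumerate}

\subsection{Diagrams with a cycle}\label{subsec:contr}
For a nonempty $\varphi$-invariant sublattice $M\subset L$, let $X_M$ be the complex of chains $p_0<\dots<p_k\le\varphi p_0$ in $M$. The next lemma is Bestvina's argument \cite{Be}.

\begin{lem}\label{lem:X}
The complex $X_M$ is contractible.
\end{lem}

\begin{proof}
Fix $o\in M$, and build the full subcomplex on $M_{\ge o}$ by adding vertices in order of $r$. Vertices with the same value of $r$ are not adjacent. A vertex $p>o$ is attached along the order complex of $\{q\in M: o\vee\varphi^{-1}p\le q<p\}$. This is a cone by Theorem~\ref{thm:lattice}(3). So the subcomplex is contractible. Replacing $o$ by $\varphi^{-n}o$ exhausts $X_M$.
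\end{proof}

\begin{prop}\label{prop:contr}
For each finite subgroup $H\le G$, the fixed set $\Delta_S^H$ is contractible.
\end{prop}

\begin{proof}
The action preserves types, so $\Delta_S^H$ is a subcomplex. (For groupoids, $H$ is a group of arrows at the base object.) The $\varphi$-invariant sublattice $L^H$ is nonempty, since it contains the meet of any orbit. Likewise $L_\sigma^H$ is nonempty for each simplex $\sigma$ of $\Delta_S^H$.

Consider the pairs $(\sigma,c)$ of nonempty simplices of $\Delta_S^H$ and $X_{L^H}$ such that $c\subset L_\sigma$. They form a downward closed set. The fiber over $\sigma$ is $X_{L^H_\sigma}$. The members of a chain $c$ span a nonempty simplex of $\Delta_S^H$, and by flagness the fiber over $c$ is the closed star of this simplex. By (Q2) and Lemma~\ref{lem:X}, $\Delta_S^H\simeq X_{L^H}$ is contractible.
\end{proof}

\subsection{Proofs of the main results}\label{subsec:applications}

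\begin{proof}[Proof of the Main Theorem]
We induct on $|S|$. If $S$ is a forest, then (1) is the hypothesis and $\cD$ has a greatest element.

Otherwise all proper subsets are good by induction. So (1) and (2) are Propositions~\ref{prop:good} and~\ref{prop:contr}. For (3), let $H\le G$ be finite. Include $\cD^H$ in the poset of all $H$-fixed cosets $gG_V$ with $V\subsetneq S$. This poset is opposite to the face poset of $\Delta_S^H$, so it is contractible. The part of $\cD^H$ below $gG_V$ is the fixed set of $g^{-1}Hg\le G_V$ in the poset $\cD$ of the amalgam over $V$. It is contractible by induction. Now apply (Q1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complex}]
Take the maximal simplices of $\Delta$ as objects. Let $R_U$ be the equivalence relation of having the same face of cotype $U$, viewed as a groupoid. Since links of positive dimension are connected, $R_U$ is generated by the $R_s$ with $s\in U$. The coset complexes of $R_U$ are the links of cotype $U$. So $G_F=R_F$ defines an amalgam whose forests are good, and the Main Theorem applies.

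We show by induction that $G_U\to R_U$ is an isomorphism. We may assume that $U$ contains a cycle. At each base object, $\Delta_U$ maps to a link of cotype $U$. By induction this map is an isomorphism on vertex links, so it is a covering. Its source is connected and its target is simply connected, so it is an isomorphism. The maximal simplices of the two complexes are the arrows of $G_U$ and of $R_U$ at the base object. This completes the induction, and the corollary follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tori}]
Let $\Lambda$ be the complete graph on the generators, with the edges $r_ir_i'$ removed. Its maximal forests are the paths $r_i,y,r_i'$. To such a path we assign the group given by the relations among its three vertices. This is the symmetry group of the regular map $\{4,4\}_{(k,0)}$, the torus made of $k\times k$ squares. It has order $8k^2$ and acts simply transitively on flags \cite[\S1D]{MS}. We obtain an amalgam whose limit is $G$.

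The coset complex of each path is the barycentric subdivision of this torus, so it is flag. As $k\ge3$, two closed cells meet in a single cell or not at all. Hence $4$-cycles have centers. The links belonging to edges of $\Lambda$ are $8$-cycles. So all forests are good.

By the Main Theorem these finite groups embed in $G$, and $\cD$ is a cocompact $3$-dimensional classifying space for proper actions. If $G$ were finite, it would fix a point of $\cD$, so $G=G_F$ for some forest $F$. But $G_s\cap G_F$ is trivial for $s\notin F$, while $G_s$ has order $2$.
\end{proof}

Finally, we check that the theorems of \cite{H} mentioned in the introduction are special cases. For typed complexes, the hypotheses of \cite[\S10.1]{H} imply those of Corollary~\ref{cor:complex}, by Lemma~\ref{lem:special}.

An Artin group $A_S$ is the limit of the amalgam of its subgroups $A_F$. Its subsets are flag by \cite{L,GP}, and its Artin complexes satisfy C$_4$ by \cite[\S2.4]{H}. If special $4$-cycles have centers for trees, then all forests are good by Lemma~\ref{lem:special}. So $\Delta_U$ is contractible whenever $U$ contains a cycle. By \cite[Thm.~3.1]{GP}, a non-spherical $A_U$ satisfies the $K(\pi,1)$-conjecture if $\Delta_U$ is contractible and every $A_{U\setminus\{s\}}$ satisfies it. Induction on $|U|$ then reduces the conjecture to forests, and hence to trees.

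\end{document}
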